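\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{\bf Ising Fields and the Areas of Filled Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the scaling limit of the $d=2$ critical Ising
magnetization field is a sum, with independent random signs, of the rescaled
area measures of FK (Fortuin-Kasteleyn) clusters. No subsequences are needed.
The measure of a continuum cluster is obtained by filling in its small holes
and normalizing Lebesgue measure on the result. The proof rests on a single
comparison between the spin and a coarse-grained spin, which follows from the
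FKG and Cauchy-Schwarz inequalities.
\end{abstract}

\section{Introduction}

The critical Ising model in two dimensions has a scaling limit as a field and
a scaling limit as a random geometry. The first is the limit $\Phi^0$ of the
rescaled magnetization. The second is the Conformal Loop Ensemble
CLE$_{16/3}$~\cite{sheffield}, which describes the boundaries of the FK
clusters~\cite{ks1,ks2}. On the lattice, one recovers the spins by tossing a
coin for each cluster. Camia and Newman~\cite{cn} found the continuum version
of this rule,
\[
\Phi^0=\sum_j\eta_j\,\mu_j ,
\]
where the $\eta_j$ are independent random signs and $\mu_j$ is the limiting
rescaled counting measure of the $j$th cluster. In particular, the many small
clusters leave no Gaussian remainder.

The arguments of~\cite{cn} give this representation along subsequences. They
use Wu's two-point asymptotics, Russo-Seymour-Welsh (RSW) bounds and
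convergence of loops, which had then only been announced. Camia, Garban and
Newman~\cite{cgn} later proved that the limiting field is unique. Camia,
Conijn and Kiss~\cite{cck} proved the full statement, including convergence of
the individual measures, by means of arm estimates, the quad-crossing topology
and the methods of Garban, Pete and Schramm~\cite{gps}. More recently, $\Phi^0$
has been built from the Gaussian free field~\cite{ahl} and from spin
interfaces~\cite{cgs}, using the convergence of the one-point
function~\cite{chi}. For continuum constructions of measures on CLE gaskets,
see~\cite{my} and the references there.

Here we prove the full statement from the same three inputs as~\cite{cn}, all
of which are now theorems. The idea is to fill every hole of diameter at most
$r$ in every cluster of diameter greater than $r$. The filled clusters are
disjoint, so they define a coarse-grained spin with values in $\{0,\pm1\}$.
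This spin can be read off from the loops larger than $r$, so it has a scaling
limit, and no arm estimate is needed to see this. Its correlations are
probabilities of increasing events, and FKG shows that they are almost
proportional to those of the true spin. The theorem then follows by expanding
a square.

Two ingredients are borrowed. The plan of approximating a counting measure in
$L^2$ by a macroscopic quantity comes from~\cite{gps}. The use of an open
circuit to decouple a connection from its far end goes back to
Kesten~\cite{kesten}; monotone versions appear in~\cite{camia,cf}, and
see~\cite{hillairet} for a short quantitative construction of Kesten's
measure. What is new, as far as we know, is the use of filled clusters and the
two-sided inequality of Lemma~\ref{lem}, whose proof needs neither a coupling
nor any estimate of a one-arm probability.

In the next section we fix notation and state the inputs and the theorem.
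Section~\ref{sec-area} contains the proof. It ends with a separate argument of
a few lines, not using loops, for readers who want only the subsequence limits
of~\cite{cn}. Section~\ref{sec-disc} discusses the scope of the method. None of
the three inputs concerns cluster areas, and we use no result
of~\cite{cn,cgn,cck,gps,chi}.

\section{Magnetization Field}\label{sec-field}

Let $P$ be the critical FK-Ising measure on the bonds of $a{\mathbb Z}^2$. Its
clusters are finite, and we view each one as the union of its sites and open
bonds. Give the clusters independent symmetric signs $\eta_C$ and set
$S_x=\eta_C$ for $x\in C$. This is the critical Ising model. We write $E$ or
$\langle\cdot\rangle$ for expectation, $\|\cdot\|$ for the $L^2$ norm, and
$\tau(x,y)=\langle S_xS_y\rangle$. We freely use the domain Markov property of
$P$. We also use that, given the states of finitely many bonds, $P$ satisfies
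FKG and is stochastically increasing in those states~\cite{grimmett}.

A \emph{test function} is a bounded Riemann integrable function of bounded
support. With sums over sites of $a{\mathbb Z}^2$, let
\[
\mu^a_C=\Theta_a\sum_{x\in C}\delta_x,\qquad
\Phi^a(f)=\Theta_a\sum_x f(x)S_x=\sum_C\eta_C\,\mu_C^a(f).
\]
The constant $\Theta_a$ is fixed by $\|\Phi^a(1_Q)\|=1$, where $Q=[0,1]^2$.
Whenever coefficients $X_i$ are independent of independent symmetric signs
$\eta_i$,
\begin{equation}\label{orth}
\Big\|\sum_i\eta_iX_i\Big\|^2=E\sum_iX_i^2 .
\end{equation}
Put $B_x(r)=x+[-r,r]^2$. The letters $c,c'$ denote positive constants that may
change from line to line and may depend on a test function or bounded set
under consideration. The three inputs are as follows.

\medskip\noindent{\bf (W) Two-point function.}
On ${\mathbb Z}^2$, Wu's formula says that $n^{1/4}\tau(0,(n,n))$ has a finite
positive limit~\cite[Ch.~XI]{mw}. By the Messager--Miracle-Sol\'e
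inequalities~\cite{mms}, if $\|x\|_\infty=n$, then $\tau(0,x)$ lies between its
values at $(n,n)$ and at $(\lfloor n/2\rfloor,\lfloor n/2\rfloor)$. So on
$a{\mathbb Z}^2$ we have $\tau(x,y)\asymp(1+|x-y|/a)^{-1/4}$. Summing gives,
for bounded $\Lambda$ and $\varepsilon\ge a$,
\begin{equation}\label{diag}
\Theta_a\asymp a^{15/8},\qquad
\Theta_a^2\sum_{x\in\Lambda}\ \sum_{|y-x|\le\varepsilon}\tau(x,y)
\le c\,\varepsilon^{7/4}.
\end{equation}

\noindent{\bf (R) RSW bounds.}
The probability of an open crossing of a lattice rectangle of bounded aspect
ratio is bounded away from $0$ and $1$, uniformly in its size and boundary
condition~\cite{dhn}. As usual, FKG gives the same lower bound for circuits in
dyadic annuli. Hence, for $r\ge a$,
\begin{equation}\label{circ}
P\big(\text{an open circuit in $B_x(Kr)$ surrounds $B_x(r)$}\big)
\ge 1-cK^{-c'}.
\end{equation}

\noindent{\bf (L) Convergence of loops.}
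Each cluster has one \emph{outer} loop on the medial lattice and one
\emph{inner} loop for each hole. Let $\Gamma$ be the whole-plane nested
CLE$_{16/3}$, with loops labelled outer and inner alternately. Along any
sequence $a\to0$, the bond configurations can be coupled with $\Gamma$, and
some lattice loops paired one-to-one with loops of $\Gamma$ of the same label,
so that almost surely:
\begin{itemize}
\item each loop of $\Gamma$ has a partner for small $a$, and these partners
converge to it uniformly, up to reparametrization;
\item for each $\varepsilon>0$ and bounded $\Lambda$, the partners of some
finite subset of $\Gamma$ include, for small $a$, all lattice loops of diameter
greater than $\varepsilon$ that meet $\Lambda$.
\end{itemize}
This is the theorem of Kemppainen and Smirnov~\cite{ks1,ks2}, in the matching
topology described in~\cite{bh}, combined with Skorokhod representation. It is
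proved there for wired domains such as discs, and the passage to the plane is
standard. By (R) and duality, the wired measure in a very large disc has a dual
circuit around $\Lambda$ with probability close to one, uniformly in $a$.
Inside the outermost such circuit, it agrees with $P$ under the monotone
coupling.

We also use the basic properties of $\Gamma$. Its law is scale invariant. Only
finitely many loops of diameter greater than $\varepsilon$ meet a bounded set,
and every bounded set is surrounded by some loop. The loops have zero area.
Their interiors, defined by winding number, are nonempty, and any two are
either disjoint or nested with different areas.

\medskip
Enumerate the outer loops of $\Gamma$ as $\cL_j$. If $\diam\cL_j>r\ge0$, let
$\cC_j^r$ be the compact set obtained by deleting from the plane the exterior
of $\cL_j$ and the interiors of all loops nested in $\cL_j$ with diameter
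greater than $r$. Otherwise put $\cC_j^r=\emptyset$. The \emph{continuum
cluster} is $\cC_j=\cC_j^0$. Once nonempty, $\cC_j^r$ decreases to $\cC_j$ as
$r\downarrow0$. Only finitely many $\cC_j$ of diameter greater than
$\varepsilon$ meet a given disc, because among the loops that surround the disc
without meeting it, only the innermost can contribute.

Let the $\eta_j$ be independent symmetric signs, independent of $\Gamma$ and
the bonds. The lattice cluster whose outer loop is paired with $\cL_j$ receives
the sign $\eta_j$, and we call its measure $\mu_j^a$ (zero if $\cL_j$ has no
partner). Unpaired clusters receive fresh independent signs.

\begin{theorem}\label{thm}
There are finite measures $\mu_j$, supported on $\cC_j$ and determined by
$\Gamma$, such that the following hold for every test function $f$.
\begin{enumerate}
\item[(a)] $E\sum_j\mu_j(f)^2<\infty$ and $E\sum_j\mu_j(Q)^2=1$. Thus
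\[
\Phi^0(f)=\sum_j\eta_j\,\mu_j(f)
\]
converges in $L^2$, and is the limit as $\varepsilon\to0$ of the finite sums
over $\diam\cC_j>\varepsilon$.
\item[(b)] In the coupling above, as $a\to0$,
\[
\|\Phi^a(f)-\Phi^0(f)\|^2
=E\sum_j\big(\mu_j^a(f)-\mu_j(f)\big)^2
+E\!\!\sum_{C\ \mathrm{unpaired}}\!\!\mu_C^a(f)^2\ \longrightarrow\ 0 .
\]
So loops, area measures and field converge jointly in distribution, without
passing to a subsequence.
\item[(c)] There are constants $N_r$ such that
$N_r^{-1}\int_{\cC_j^r}f(z)\,dz\to\mu_j(f)$ in $L^2$ as $r\to0$.
\item[(d)] For $\alpha>0$, the collection
$\{\alpha^{-15/8}\mu_j(\alpha\,\cdot)\}$ has the law of $\{\mu_j\}$, and
$\alpha^{1/8}\Phi^0(\alpha z)$ has the law of $\Phi^0(z)$.
\end{enumerate}
\end{theorem}

\section{Filled Clusters and Area Measures}\label{sec-area}

A \emph{hole} of a lattice cluster $C$ is a bounded component of
${\mathbb R}^2\setminus C$. For $r>0$ and $\diam C>r$, let $C^r$ be the union
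of $C$ and its holes of diameter at most $r$. Equivalently, $x\in C^r$ if
$x\in C$ or a circuit of $C$ of diameter at most $r$ surrounds $x$. Put
$C^r=\emptyset$ if $\diam C\le r$.

The sets $C^r$ are disjoint. Indeed, let $C\ne D$ both have diameter greater
than $r$. Then $D$ lies in a component of ${\mathbb R}^2\setminus C$ of
diameter greater than $r$, so it misses $C^r$. The connected set $C^r$ therefore
lies in one component of ${\mathbb R}^2\setminus D$, again of diameter greater
than $r$, so it misses $D^r$.

We may thus define the \emph{coarse spin} by $S_x^r=\eta_C$ if $x\in C^r$, and
$S_x^r=0$ if there is no such $C$. With the conventions $C^0=C$ and
$S^0_x=S_x$, we have for $s,t\in\{0,r\}$
\begin{equation}\label{corr}
\langle S_x^sS_y^t\rangle
=P\big(x\in C^s\text{ and }y\in C^t\text{ for some cluster }C\big).
\end{equation}
Let
\[
\Psi^{a,r}(f)=a^2\sum_xf(x)S_x^r,\qquad N_{a,r}=\|\Psi^{a,r}(1_Q)\| .
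\]

\begin{proposition}\label{prop}
For all small $r$, $\liminf_{a\to0}N_{a,r}>0$. For every test function $f$,
\[
\lim_{r\to0}\ \limsup_{a\to0}\
\big\|\Phi^a(f)-\Psi^{a,r}(f)/N_{a,r}\big\|=0 .
\]
\end{proposition}

The point of the proposition is that $\Psi^{a,r}$ involves no diverging factor
and, in the limit, depends only on large loops and their signs. It is a
consequence of the next lemma, which uses none of (W), (R) or (L).

\begin{lemma}\label{lem}
Let $R\ge2r>0$. Let $\cO$ be the event that an open circuit in $B_x(R)$
surrounds $B_x(r)$, and suppose $u=P(\cO)>0$. There is
$\lambda=\lambda(a,r,R)>0$ such that for $|x-y|\ge4R$ and $t\in\{0,r\}$,
\[
u^2\,\langle S_xS_y^t\rangle\ \le\ \lambda\,\langle S_x^rS_y^t\rangle
\ \le\ \langle S_xS_y^t\rangle .
\]
\end{lemma}

\noindent{\bf Proof of Lemma~\ref{lem}.}
Fix $x,y,t$ and let $G_s$ be the event in~(\ref{corr}), for $s=0,r$. By the
description of $C^r$ through circuits, both events are increasing.

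Explore $B_x(R)$ from the outside in the usual way. A face is \emph{reached} if
it is not contained in $B_x(R)$, or is joined to such a face across bonds
already found closed. Reveal the bonds of $B_x(R)$ that border a reached face,
one at a time, until none is left. On $\cO$, this reveals the outermost open
circuit $\gamma$ around $B_x(r)$, and no bond inside $\gamma$.

Suppose $\gamma$ is open, and let $C_\gamma$ be its cluster. A cluster
realizing $G_s$ meets both $B_x(r)$ and $B_y(r)$, so it is $C_\gamma$. Hence
$G_s=\{x\in C_\gamma^s\}\cap\{y\in C_\gamma^t\}$, where the first event depends
on the bonds inside $\gamma$ and the second on those outside. Let $P^W_\gamma$
be the wired measure inside $\gamma$. Let $\xi$ be any assignment of states to
finitely many bonds, none inside $\gamma$, that makes $\gamma$ open. The Markov
property gives
\begin{equation}\label{factor}
P(G_0\mid\xi)=\rho(\gamma)\,P(G_r\mid\xi),\qquad
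\rho(\gamma)=\frac{P^W_\gamma(x\in C_\gamma)}{P^W_\gamma(x\in C^r_\gamma)}>0 .
\end{equation}
We claim that
\begin{equation}\label{two}
\frac{P(G_0)}{P(G_r)}\ge E[\rho(\gamma);\cO],\qquad
\frac{P(G_r)}{P(G_0)}\ge E[\rho(\gamma)^{-1};\cO].
\end{equation}
Here $\gamma$ has its law under $P$, with no conditioning on $G_0$ or $G_r$.

Let $(A,A')$ be either $(G_0,G_r)$ or $(G_r,G_0)$. For an assignment $\zeta$ of
states to finitely many bonds, let $m(\zeta)$ be the largest number such that
\[
P(A\mid\xi)\ge m(\zeta)\,P(A'\mid\xi)\quad
\text{for all assignments $\xi\ge\zeta$ to the same bonds.}
\]
It is finite, as one sees by taking $\xi$ all open, and it is increasing in
$\zeta$. Let $e$ be a further bond and $p=P(e\text{ open}\mid\zeta)$. Let
$m_1\ge m_0$ be the values of $m$ when $\zeta$ is extended by declaring $e$
open or closed. For every $\xi\ge\zeta$,
\begin{align*}
P(A\mid\xi)
&\ge m_1P(A',\,e\text{ open}\mid\xi)+m_0P(A',\,e\text{ closed}\mid\xi)\\
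&=m_0P(A'\mid\xi)+(m_1-m_0)\,P(A',\,e\text{ open}\mid\xi)\\
&\ge\big(m_0+(m_1-m_0)p\big)\,P(A'\mid\xi).
\end{align*}
The last step uses FKG and $P(e\text{ open}\mid\xi)\ge p$. So
$m(\zeta)\ge pm_1+(1-p)m_0$. That is, $m$ is a nonnegative supermartingale
along the exploration, which takes a bounded number of steps. It starts at
$P(A)/P(A')$. On $\cO$ it ends at $\rho(\gamma)$ or $\rho(\gamma)^{-1}$
respectively, by~(\ref{factor}). This proves~(\ref{two}).

Set $\lambda=E[\rho(\gamma);\cO]$. It does not depend on $y$ or $t$, nor on $x$
by translation invariance. Cauchy-Schwarz gives
$E[\rho(\gamma)^{-1};\cO]\ge u^2/\lambda$, and so~(\ref{two}) yields both
inequalities of the lemma. \qed

\medskip\noindent{\bf Proof of Proposition~\ref{prop}.}
By linearity we may assume $0\le f\le1$. Fix a large $K$, put $R=Kr$, and take
$a$ small compared with $r$. With $u$ and $\lambda$ as in the lemma, let
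\[
\Delta(x,y)=\big\langle(S_x-\lambda S_x^r)(S_y-\lambda S_y^r)\big\rangle .
\]
Suppose $|x-y|\ge4R$. By the lemma, $\lambda\langle S^r_xS_y\rangle$ and
$\lambda\langle S_xS^r_y\rangle$ are at least $u^2\tau(x,y)$, while
\begin{equation}\label{rr}
\lambda^2\langle S_x^rS_y^r\rangle\le\lambda\langle S_xS_y^r\rangle
\le\tau(x,y).
\end{equation}
Thus $\Delta\le2(1-u^2)\tau$ for such pairs. For all other pairs we use
$\Delta\le\tau+\lambda^2$, which holds because the correlations~(\ref{corr})
lie in $[0,1]$.

To bound $\lambda$, take $x,y$ on a horizontal line with $4R\le|x-y|\le5R$. The
event in~(\ref{corr}) with $s=t=r$ occurs if there are open circuits in
$B_x(r/4)\setminus B_x(r/8)$ and $B_y(r/4)\setminus B_y(r/8)$ around $x$ and
$y$, together with an open crossing of the rectangle of height $r/8$ that runs
from $x$ to $y$. By (R) and FKG, this has probability bounded below in terms of
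$K$ alone. So (\ref{rr}) and (W) give $\lambda^2\le c_K(a/r)^{1/4}$, and the
number $b=\Theta_a\lambda/a^2$ satisfies $b\le c_Kr^{-1/8}$.

Summing the two bounds on $\Delta$, and using (\ref{diag}) and~(\ref{circ}), we
obtain
\begin{align}
\|\Phi^a(f)-b\Psi^{a,r}(f)\|^2
&=\Theta_a^2\sum_{x,y}f(x)f(y)\Delta(x,y)\nonumber\\
&\le c(1-u^2)+cR^{7/4}+cb^2R^2\ \le\ cK^{-c'}+c_Kr^{7/4}.\label{main}
\end{align}
The right side is as small as we like if we first take $K$ large and then $r$
small. The case $f=1_Q$ shows that $bN_{a,r}$ is then close to $1$. Since
$b\le c_Kr^{-1/8}$, this bounds $N_{a,r}$ from below. Finally,
$\Psi^{a,r}(f)/N_{a,r}=b\Psi^{a,r}(f)/(bN_{a,r})$, and $\|\Phi^a(f)\|$ is
bounded by~(\ref{diag}). The proposition follows. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{thm}.}
We first let $a\to0$ with $r$ fixed. Almost surely no loop of $\Gamma$ has
diameter exactly $r$, since this can fail for at most countably many $r$ and
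$\Gamma$ is scale invariant. Let $z$ lie on no loop of $\Gamma$, and let $\cL$
be the innermost loop of diameter greater than $r$ around $z$. Set
$S^r(z)=\eta_j$ if $\cL=\cL_j$, and $S^r(z)=0$ if $\cL$ is an inner loop. Then
$S^r=\sum_j\eta_j1_{\cC_j^r}$ almost everywhere.

Let $z_a$ be a site nearest to $z$. The same rule, applied to the lattice
loops, gives $S^r_{z_a}$, unless a loop around $z_a$ has diameter within $2a$
of $r$. By (L), only the partners of finitely many loops of $\Gamma$ matter
here. Their diameters and enclosed areas converge, and their winding numbers
about $z_a$ are eventually those of their limits about $z$. So
$S^r_{z_a}=S^r(z)$ for small $a$. Since
$\Psi^{a,r}(f)=\int f(z_a)S^r_{z_a}\,dz$, bounded convergence gives
\[
\Psi^{a,r}(f)\ \longrightarrow\
\Psi^r(f):=\sum_j\eta_j\int_{\cC_j^r}f(z)\,dz\qquad\text{in }L^2 .
\]
In particular $N_{a,r}\to N_r:=\|\Psi^r(1_Q)\|$, which is positive for small
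$r$.

Proposition~\ref{prop} now reads
\[
\lim_{r\to0}\ \limsup_{a\to0}\ \|\Phi^a(f)-\Psi^r(f)/N_r\|=0 .
\]
Hence $\Phi^a(f)$ as $a\to0$ and $\Psi^r(f)/N_r$ as $r\to0$ are both Cauchy in
$L^2$, with a common limit $\Phi^0(f)$. Let $\mu_j^r$ be Lebesgue measure on
$\cC^r_j$ divided by $N_r$, so that $\Psi^r/N_r=\sum_j\eta_j\mu_j^r$.
By~(\ref{orth}), there are $\Gamma$-measurable variables $X_j(f)$ with
\[
E\sum_j\big(\mu_j^r(f)-X_j(f)\big)^2\to0,\qquad
\Phi^0(f)=\sum_j\eta_jX_j(f).
\]
Together with~(\ref{orth}) and $\|\Phi^a(1_Q)\|=1$, this proves (a), (b) and
(c) with $X_j(f)$ in place of $\mu_j(f)$.

It remains to see that $X_j$ is given by a measure. Choose $r_n\to0$ such that,
almost surely, $\mu_j^{r_n}(f)$ converges for all $j$ and all $f$ in a
countable family of continuous test functions that determines vague
convergence. Then $\mu_j^{r_n}$ converges vaguely to a Radon measure $\mu_j$.
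It is supported on the compact set $\cC_j$, hence finite, and $X_j(f)=\mu_j(f)$
almost surely for each continuous $f$. A general test function lies between
continuous ones $f_-\le f_+$ whose difference $h$ has arbitrarily small
integral, with bounded height and support. Both $X_j(f)$ and $\mu_j(f)$ lie
between $\mu_j(f_-)$ and $\mu_j(f_+)$. By (W),
\[
E\sum_j\mu_j(h)^2=\lim_{a\to0}\|\Phi^a(h)\|^2\le c\int h(z)\,dz ,
\]
so $X_j(f)=\mu_j(f)$ almost surely in this case too.

For (d), rescale the lattice. The collection $\{\mu_C^a(\alpha\,\cdot)\}$ has
the law of $\{(\Theta_a/\Theta_{a/\alpha})\,\mu_C^{a/\alpha}\}$. Thus
$\Theta_a/\Theta_{a/\alpha}=\|\Phi^a(1_{\alpha Q})\|$, which has a limit
$k(\alpha)$ by (b). This limit satisfies $k(\alpha^n)=k(\alpha)^n$, and
$k(\alpha)\asymp\alpha^{15/8}$ uniformly in $\alpha$ by~(\ref{diag}). So
$k(\alpha)=\alpha^{15/8}$, and (d) follows from (b). \qed

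\medskip\noindent{\bf Subsequence limits without loops.}
Section~3 of~\cite{cn} excludes a Gaussian remainder by bounding the
\emph{number} of macroscopic clusters. If one wants only subsequence limits, it
is quicker to bound their \emph{total area}. The following argument uses (W)
and (R), and is independent of the rest of this section.

\begin{proposition}\label{short}
Let $\Lambda$ be a closed square and $W_C=\mu_C^a(\Lambda)$. For
$0<\delta\le1$,
\[
\limsup_{a\to0}\ E\sum_{C:\,W_C\le\delta}W_C^2\ \le\ c\,\delta^{14/15}.
\]
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{short}.}
Clusters of diameter at most $\varepsilon$ contribute at most
$c\varepsilon^{7/4}$, by~(\ref{diag}). The others contribute at most
$c\,\delta\,\Theta_aa^{-2}\pi$, where $\pi$ is the probability that the cluster
of a given site has diameter greater than $\varepsilon$. Take a site $y$ with
$\varepsilon/20\le|y|\le\varepsilon/10$. If the clusters of $0$ and $y$ are both
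that large, they meet every circuit in $B_0(\varepsilon/4)$ that surrounds
$B_0(\varepsilon/8)$. So FKG, (R) and (W) give
$\pi^2\le c\,\tau(0,y)\le c(a/\varepsilon)^{1/4}$. The total is at most
$c\varepsilon^{7/4}+c\,\delta\,\varepsilon^{-1/8}$. Now take
$\varepsilon=\delta^{8/15}$. \qed

\medskip
Since $E\sum_CW_C^2\le c$, at most $c\delta^{-2}$ clusters on average have
$W_C>\delta$. For continuous $f$ on $\Lambda$, it follows that $\Phi^a(f)$ is,
up to an $L^2$ error $O(\delta^{7/15})$, a signed sum over a tight number of
measures of tight mass. Rank the clusters by $W_C$ and apply Prokhorov's
theorem. Along a subsequence, the measures on $\Lambda$ converge in
distribution to some $\{\mu_j\}$, and $\Phi^a(f)$ converges to
$\sum_j\eta_j\mu_j(f)$. The limit is nontrivial, because for $\Lambda=Q$ we have
$E\sum_CW_C^2=1$, while
$E(\sum_CW_C^2)^2\le\langle\Phi^a(1_Q)^4\rangle\le3$ by the Lebowitz
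inequality~\cite{lebowitz}.

\section{Discussion}\label{sec-disc}

We have obtained the representation $\Phi^0=\sum_j\eta_j\mu_j$, the uniqueness
of the limit and a formula for $\mu_j$ from the single estimate~(\ref{main}).
That estimate holds on the lattice and makes no use of loops. Its error has two
sources: the probability $1-u$ that a wide annulus contains no open circuit,
and the part of the two-point sum near the diagonal. Convergence of loops
enters only afterwards, to take the limit of a bounded variable at a single
point.

We have proved covariance under scaling, but have not treated general conformal
maps; for these, see~\cite{cgn}. Nor have we addressed the off-critical,
three-dimensional and Potts extensions that are proposed, without proof,
in~\cite{cn}. Lemma~\ref{lem}, read as a statement about the
probabilities~(\ref{corr}), uses only planarity, FKG, monotonicity and the
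Markov property. It therefore holds for the critical FK measures on
${\mathbb Z}^2$ with $1\le q\le4$, and may be of use for Potts fields once
substitutes for (W) and (L) are supplied. Convergence of loops for $q=4$ is the
subject of~\cite{potts}. In $d=3$ there are no separating circuits, and the
method does not apply.

\end{document}
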